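\documentclass{amsart}
\usepackage{amssymb}
\title[The equality case in the Perron-Frobenius theorem]{The Equality Case in the Perron-Frobenius Theorem for Homogeneous, Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R^{+}}
\newcommand{\Ci}{C^{\circ}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dhil}{\mathsf{d}_{\mathsf H}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\set}[2]{\{#1\mid #2\}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{abstract}
The general forms of the Perron-Frobenius theorem for homogeneous, monotone functions on $(\Rp)^n$, from the graph condition of Gaubert and Gunawardena to the strict inequalities of Lins, apply only when the eigenspace is bounded in the Hilbert projective metric. We give a condition which is necessary and sufficient for a positive eigenvector to exist, whether or not the eigenspace is bounded. For analytic functions it involves only finitely many Collatz-Wielandt numbers, and it extends the classical requirement that the basic classes of a matrix be its final classes. We also obtain necessary and sufficient conditions on any normal cone with nonempty interior in a Banach space, under a compactness hypothesis which is automatic in finite dimensions.
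\end{abstract}
\maketitle

\section{Introduction and statement of main results}

The results are stated and compared with earlier work in this section. Their proofs occupy \S\ref{s-prelim} and \S\ref{s-exist}.

\subsection{The Perron-Frobenius theorem and its equality case}
\label{s-pf}

Let $\Rp$ be the set of positive reals. A \emph{class} of a nonnegative matrix is a strongly connected component of its graph. It is \emph{final} if no edge leaves it, and \emph{basic} if the corresponding principal submatrix has the same spectral radius as the whole matrix. For matrices, the existence of a positive eigenvector is completely understood \cite[Chapter~2]{BP}.

\begin{theorem}[Classical criterion]
\label{t-classical}
A nonnegative $n\times n$ matrix has an eigenvector in $(\Rp)^n$ if, and only if, its basic classes are the same as its final classes.
\end{theorem}

Now let $f:(\Rp)^n\to(\Rp)^n$ be \emph{homogeneous} and \emph{monotone}:
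\begin{equation}
\label{e-hm}
f(tx)=tf(x)\ \text{ for } t\in\Rp,\qquad x\le x'\implies f(x)\le f(x').
\end{equation}
Write $E(f)$ for the set of eigenvectors of $f$ in $(\Rp)^n$, and $\dhil$ for Hilbert's projective metric. Gaubert and Gunawardena draw an edge from $i$ to $j$ when $f_i(x)\to\infty$ as $x_j\to\infty$, the other coordinates being fixed. They prove that $E(f)\neq\emptyset$ if this graph is strongly connected \cite[Theorem~2]{GG}. Akian, Gaubert and Hochart \cite{AGH} weakened the hypothesis to the absence of disjoint dominions in a certain game.

The strongest results known to us are those of Lemmens, Lins and Nussbaum \cite[Theorem~5.1]{LLN} and of Lins \cite[Theorem~3.1]{Lins}. For a nonempty set $J\subseteq\{1,\dots,n\}$, with complement $J^c$, put
\begin{equation}
\label{e-ab}
a(J)=\inf_{w\in(\Rp)^n}\max_{j\in J}\frac{f_j(w)}{w_j},\qquad
b(J)=\sup_{w\in(\Rp)^n}\min_{j\in J}\frac{f_j(w)}{w_j}.
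\end{equation}
These are Collatz-Wielandt numbers of two functions of $|J|$ variables, obtained by sending the coordinates outside $J$ to $0$ and to $\infty$, respectively. In \cite{Lins} they are written $r(f^J_0)$ and $\lambda(f^J_\infty)$. Lins proves that $E(f)$ is nonempty \emph{and bounded} for $\dhil$ exactly when $a(J)<b(J^c)$ for every nonempty proper subset $J$. He also shows that $E(f)$ is empty if $a(J)>b(J^c)$ for some $J$. This leaves the case of equality, which includes the identity matrix and every other function with an unbounded eigenspace. Our first result settles it.

\begin{theorem}[Generalised criterion]
\label{t-cut}
For any homogeneous, monotone function $f:(\Rp)^n\to(\Rp)^n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ has an eigenvector in $(\Rp)^n$.
\item[(ii)] For every nonempty proper subset $J$ there is $w^J\in(\Rp)^n$ such that
\[ \max_{j\in J}\frac{f_j(w^J)}{w^J_j}\le\min_{j\in J^c}\frac{f_j(w^J)}{w^J_j}. \]
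\item[(iii)] For every nonempty proper subset $J$ we have $a(J)\le b(J^c)$ and, if equality holds, the infimum $a(J)$ and the supremum $b(J^c)$ are attained.
\end{enumerate}
If the vectors $w^J$ in {\rm (ii)} satisfy $\dhil(w^J,u)\le D$ for some $u\in(\Rp)^n$, then $f$ has an eigenvector $x$ with $\dhil(x,u)\le 2D$.
\end{theorem}

With a strict inequality, (ii) is the condition of \cite{LLN} for a nonempty, bounded eigenspace. Note that the final estimate does not depend on $n$.

The attainment clause cannot be replaced by any condition on the numbers \eqref{e-ab}. Consider
\begin{equation}
\label{e-fg}
f(x)=(x_1+x_2,\;x_2),\qquad g(x)=(\max(x_1,x_2),\;x_2).
\end{equation}
For both functions $b(\{1\})=\infty$ and all the other numbers equal $1$. Only $g$ attains $a(\{1\})$, and only $g$ has a positive eigenvector. The corner of $g$ can be rounded off, making $g$ infinitely differentiable, without affecting any of this.

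\subsection{Analytic functions}

For real analytic functions, by contrast, the numbers decide everything. Let $r=a(\{1,\dots,n\})$.

\begin{theorem}
\label{t-analytic}
Let $f:(\Rp)^n\to(\Rp)^n$ be homogeneous, monotone and real analytic. The following are equivalent.
\begin{enumerate}
\item[(i)] $f$ has an eigenvector in $(\Rp)^n$.
\item[(ii)] For every nonempty $J\subseteq\{1,\dots,n\}$, $a(J)=r$ if, and only if, $b(J)=r$.
\item[(iii)] For every nonempty proper subset $J$ we have $a(J)\le b(J^c)$, and equality for $J$ implies equality for $J^c$.
\end{enumerate}
The implications {\rm (ii)}$\Rightarrow${\rm (iii)}$\Rightarrow${\rm (i)} do not require analyticity.
\end{theorem}

For a matrix, $a(J)=r$ means that $J$ contains a basic class, while $b(J)$ is the least spectral radius of a final class contained in $J$. Thus (ii) reduces to Theorem~\ref{t-classical}. That theorem was extended to nonnegative tensors by Hu and Qi \cite{HQ}, and further by Lins \cite{Lins}, under the assumption that $\log\circ f\circ\exp$ is convex. Theorem~\ref{t-analytic} needs no convexity. The shape of (iii), in which every case of equality must split, is familiar from matrix scaling \cite{BPS} and from extremals of Brascamp-Lieb inequalities \cite{BCCT}.

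As an illustration, let $\mathsf H$ and $\mathsf A$ be the harmonic and arithmetic means of two numbers. For parameters $s,t\in\Rp$, put
\[
f(x)=\big(s\,m(x),\;t\,m(x),\;x_3\big),\qquad
m(x)=\frac{(x_1+x_2)\mathsf H(x_1,x_2)+x_3\mathsf A(x_1,x_2)}{x_1+x_2+x_3}.
\]
This function is homogeneous, monotone and analytic, and $\log\circ f\circ\exp$ is not convex. We have $a(\{1,2\})=\mathsf H(s,t)$ and $b(\{1,2\})=\mathsf A(s,t)$. Moreover $a=0$ and $b=\infty$ on $\{1\}$ and $\{2\}$, while $a=b=1$ on the other nonempty proper subsets. The strict inequalities of \cite{Lins} give an eigenvector in the region $\mathsf H(s,t)<1<\mathsf A(s,t)$ and are silent on its boundary. By (iii), the only boundary point at which there is an eigenvector is $s=t=1$. There the set $\{1,2\}$ plays the part of a final class, even though $f_1$ and $f_2$ depend on $x_3$.

\subsection{Cones in Banach spaces}
\label{s-banach}

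Gaubert and Gunawardena ask whether their approach can be carried over to cones in Banach spaces \cite[\S1.5]{GG}. Let $C$ be a closed, normal cone in a real Banach space $V$, with nonempty interior $\Ci$, and write $x\le x'$ when $x'-x\in C$. Let $f:\Ci\to\Ci$ satisfy \eqref{e-hm}, and let $E(f)$ be its set of eigenvectors in $\Ci$. For $x\in V$ and $w\in\Ci$, put
\[
M(x/w)=\inf\set{t\in\R}{x\le tw},\qquad r=\inf_{w\in\Ci}M(f(w)/w).
\]
On $\Ci$, Hilbert's metric is $\dhil(x,w)=\log\big(M(x/w)M(w/x)\big)$. Writing $\alpha$ for the Kuratowski measure of noncompactness, we assume throughout that
\begin{equation}
\label{e-K}
\text{for some $\kappa<r$,}\quad \alpha(f(S))\le\kappa\,\alpha(S)\quad\text{for all bounded } S\subseteq\Ci .
\end{equation}
This holds, with $\kappa=0$, when $f$ is compact, and hence whenever $\dim V<\infty$.

We use two kinds of object. For $\mu>0$, let $\cY_\mu$ be the set of $y\in C\setminus\{0\}$ such that
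\[ x\in\Ci \text{ and } x\ge y\implies f(x)\ge\mu y . \]
If $f$ extends continuously to $C$, this just says that $f(y)\ge\mu y$. Let $\cP_\mu$ be the set of sublinear, monotone functions $p:V\to\R$ which are positive on $\Ci$ and satisfy
\[ p(f(x))\le\mu\,p(x)\quad\text{for all } x\in\Ci . \]
We call the elements of $\cY=\cY_r$ \emph{sub-eigenvectors} and those of $\cP=\cP_r$ \emph{super-eigenfunctionals}. They take the place of the right and left eigenvectors of a matrix, and both kinds always exist (Corollary~\ref{c-nonempty}). Subsets $Y\subseteq\cY$ and $P\subseteq\cP$ \emph{separate each other} if every $y\in Y$ has $p(y)>0$ for some $p\in P$, and every $p\in P$ has $p(y)>0$ for some $y\in Y$.

\begin{theorem}
\label{t-pair}
Let $f:\Ci\to\Ci$ be homogeneous and monotone, and satisfy \eqref{e-K}.
\begin{enumerate}
\item[(i)] $f$ has an eigenvector in $\Ci$ if, and only if, $\cY$ and $\cP$ separate each other.
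\item[(ii)] $E(f)$ is nonempty and bounded for $\dhil$ if, and only if, $p(y)>0$ for all $y\in\cY$ and all $p\in\cP$.
\end{enumerate}
\end{theorem}

In finite dimensions, sub-eigenvectors are the \emph{lower bounds} of Chodrow, Franks and Lins \cite{CFL}, who prove that they exist. We construct super-eigenfunctionals as horofunctions of the Funk metric, an idea used by Gaubert and Vigeral \cite{GV}. Part (i) resembles Sine's criterion for mean ergodicity \cite{Sine}; for the theory of linear maps on cones see \cite{ST}. The earlier criteria on general cones known to us are Nussbaum's, which asks for a bounded orbit \cite[Theorem~4.1]{Nus}, and that of Lins \cite{LinsT}. The latter concerns fixed point sets which are bounded in Thompson's metric, something which homogeneity excludes.

Necessity in (i) is immediate, since an eigenvector $w$ lies in $\cY$ and $M(\cdot/w)$ lies in $\cP$. The example $g$ in \eqref{e-fg} shows that such interior objects are sometimes needed. For analytic functions they are not. Let $\partial\cY=\cY\setminus\Ci$, and let $\partial\cP$ consist of those $p\in\cP$ which vanish somewhere on $C\setminus\{0\}$. Call $f$ \emph{analytic} if $\psi\circ f$ is real analytic on $L\cap\Ci$ for every continuous linear functional $\psi$ and every finite dimensional affine subspace $L$.

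\begin{theorem}
\label{t-boundary}
Let $f$ be as in Theorem~\ref{t-pair}. If $\partial\cY$ and $\partial\cP$ separate each other, then $f$ has an eigenvector in $\Ci$. If $f$ is analytic, the converse holds.
\end{theorem}

Theorem~\ref{t-pair} also gives an infinite dimensional form of the graph condition. Let $X$ be a compact Hausdorff space, and let $C$ be the cone of nonnegative continuous functions on $X$. Draw an edge from $s\in X$ to $s'\in X$ if, for every $v\in C$ with $v(s')>0$, the function $f(1+tv)$ tends to $\infty$ pointwise on some neighbourhood of $s$ as $t\to\infty$. When $X$ is finite, this is the graph of \cite{GG}.

\begin{theorem}
\label{t-graph}
Let $f$ be as in Theorem~\ref{t-pair}, on the cone just described. If every nonempty, closed, proper subset of $X$ has an edge leaving it, then $E(f)$ is nonempty and bounded. In particular, this is so if the graph is strongly connected.
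\end{theorem}

We cannot allow $\kappa=r$ in Theorem~\ref{t-pair}. Take $X=[0,1]$ and
\[ f(x)(s)=(1-s)x(s)+2s\,x(0). \]
Evaluating at $s=0$, and testing with $w(s)=1+\min(ks,1)$ for large $k$, we find $r=1$. The inequality in \eqref{e-K} holds with $\kappa=1$. Every $y\in\cY$ satisfies $y\le 2y(0)$, so the super-eigenfunctional $x\mapsto x(0)$ is positive on $\cY$. The constant function $1$ belongs to $\cY$, and every $p\in\cP$ is positive on it. Nevertheless, an eigenvector in $\Ci$ would have $x(s)=2x(0)$ for all $s>0$, which continuity forbids.

\subsection{Faces}

In finite dimensions, the subsets $J$ of \S\ref{s-pf} can be replaced by faces. A \emph{face} of $C$ is a convex subcone $F$ such that $0\le x\le x'\in F$ implies $x\in F$. It is \emph{nontrivial} if it is neither $\{0\}$ nor $C$. With the conventions $\sup\emptyset=0$ and $\inf\emptyset=\infty$, put
\[
r(F)=\sup\set{\mu}{F\cap\cY_\mu\ne\emptyset},\qquad
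\rho(F)=\inf\set{\mu}{\text{some $p\in\cP_\mu$ vanishes on $F$}}.
\]
For the face of the standard cone formed by the vectors supported in $J$, these numbers are $a(J)$ and $b(J^c)$ (Lemma~\ref{l-ab}). A nontrivial face is \emph{tight} if $r(F)=\rho(F)$. A face $F'$ is a \emph{complement} of $F$ if $F\cap F'=\{0\}$ and $F+F'$ meets $\Ci$.

\begin{theorem}
\label{t-face}
Let $\dim V<\infty$ and let $f:\Ci\to\Ci$ be homogeneous and monotone.
\begin{enumerate}
\item[(i)] $E(f)$ is nonempty and bounded if, and only if, $r(F)<\rho(F)$ for every nontrivial face $F$.
\item[(ii)] If $r(F)\le\rho(F)$ for every nontrivial face $F$, and every tight face has a tight complement, then $f$ has an eigenvector in $\Ci$.
\item[(iii)] If $C$ is a symmetric cone and $f$ is analytic, the condition in {\rm (ii)} is also necessary.
\end{enumerate}
\end{theorem}

Part (i) extends \cite[Theorem~3.1]{Lins} to all finite dimensional cones. Part (iii) covers the cone of positive semidefinite matrices, whose faces correspond to subspaces and whose complementary faces correspond to complementary subspaces.

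\subsection{Summary and conclusions}

Theorems~\ref{t-cut} and~\ref{t-pair} characterise the existence of an interior eigenvector with no assumption of boundedness, convexity or smoothness. One would prefer a criterion which looks only at the boundary of the cone. Example \eqref{e-fg} shows that the numbers \eqref{e-ab} cannot provide one, even for smooth functions. Theorems~\ref{t-analytic} and~\ref{t-boundary} provide one for analytic functions.

Two points remain open. We do not know whether Theorem~\ref{t-face}(iii) holds on every finite dimensional cone. For cones which are not symmetric, our necessary and sufficient condition is that of Theorem~\ref{t-boundary}, which uses more than the numbers $r(F)$ and $\rho(F)$. Also, our conditions may involve exponentially many subsets, or infinitely many faces, and we make no claim about the cost of checking them.

\section{The eigenvalue and the discounted equation}
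\label{s-prelim}

\subsection{The framework}

We work in the setting of \S\ref{s-banach} and fix $u\in\Ci$. Since $C$ is normal, $\|x\|_u=\inf\set{t>0}{-tu\le x\le tu}$ is an equivalent norm on $V$, and order intervals are bounded. Hence, if $x_k\to x$ and $w\in\Ci$, then $x-\eta_kw\le x_k\le x+\eta_kw$ for some $\eta_k\to0$. Taking $w=x$ shows that $f$ is continuous on $\Ci$. Any sublinear, monotone $p:V\to\R$ satisfies
\begin{equation}
\label{e-lip}
|p(x)-p(x')|\le p(u)\|x-x'\|_u ,
\end{equation}
and the zeros of $p$ in $C$ form a face. The sets $\cY_\mu$ and $\cP_\mu$ are closed under multiplication by positive scalars.

We use the following standard properties of $\alpha$ \cite[\S7 and \S9]{Dei}. It is monotone, subadditive and positively homogeneous. It vanishes exactly on the relatively compact sets, and $\alpha([0,1]\cdot S)=\alpha(S)$. Finally, Darbo's theorem states that a continuous self-map $g$ of a nonempty, closed, bounded, convex set has a fixed point if $\alpha(g(S))\le\kappa\alpha(S)$ for some $\kappa<1$ and all subsets $S$.

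\begin{lemma}
\label{l-rates}
If $y\in\cY_\mu$, $p\in\cP_\nu$ and $p(y)>0$, then $\mu\le\nu$. Consequently $\cY_\mu=\emptyset$ for $\mu>r$, we have $r>0$, and every eigenvector in $\Ci$ has eigenvalue $r$.
\end{lemma}
\begin{proof}
For $\epsilon>0$ we have $\mu p(y)\le p(f(y+\epsilon u))\le\nu p(y)+\nu\epsilon p(u)$, which gives the first statement. For $w\in\Ci$, the function $M(\cdot/w)$ is positive on $C\setminus\{0\}$ and lies in $\cP_\nu$ with $\nu=M(f(w)/w)$. This gives the second. Since $f(u)\ge\mu u$ for some $\mu>0$, we have $u\in\cY_\mu$ and so $r>0$. If $f(w)=\lambda w$, then $w\in\cY_\lambda$, so $\lambda\le r\le M(f(w)/w)=\lambda$.
\end{proof}

Dividing $f$ by $r$ changes neither $\cY$ nor $\cP$. From here to the end of \S\ref{s-faces} we therefore assume that $r=1$, so that $\kappa<1$.

\subsection{Limits of approximate eigenvectors}

\begin{lemma}
\label{l-compact}
Let $z_k$ be a bounded sequence in $\Ci$.
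\begin{enumerate}
\item[(a)] If $z_k=t_kf(z_k)+v_k$, where $t_k\in[0,1]$ and $\{v_k\}$ is relatively compact, then $\{z_k\}$ is relatively compact.
\item[(b)] If $z_k\to y\ne0$ and $z_k\le f(z_k)+\delta_ku$, where $\delta_k\to0$, then $y\in\cY$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the set $S=\{z_k\}$ satisfies $\alpha(S)\le\alpha(f(S))\le\kappa\alpha(S)$, so $\alpha(S)=0$. In (b), let $x\in\Ci$ with $x\ge y$. Then $z_k\le(1+\eta_k)x$ for some $\eta_k\to0$. Hence $z_k\le(1+\eta_k)f(x)+\delta_ku$, and $y\le f(x)$.
\end{proof}

\begin{lemma}
\label{l-limit}
Suppose that $z_k\in\Ci$, $M(z_k/u)=1$ and $z_k=t_kf(z_k)+\delta_ku$, where $0<t_k\le1$, $t_k\to1$ and $0\le\delta_k\to0$. After passing to a subsequence, $z_k$ converges to some $y\in\cY$, and the functions
\[ p_k=\frac{M(\cdot/z_k)}{M(u/z_k)} \]
have a pointwise cluster point $p\in\cP$. If $y\in\Ci$, then $f(y)=y$ and $M(u/z_k)$ is bounded. Otherwise, $M(u/z_k)\to\infty$ and $p(y)=0$.
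\end{lemma}
\begin{proof}
Lemma~\ref{l-compact} provides $y$. Each $p_k$ is sublinear and monotone, with $p_k(u)=1$. By \eqref{e-lip} and Tychonoff's theorem there is a cluster point $p$, which has the same three properties and is therefore positive on $\Ci$. From $f(z_k)\le z_k/t_k$ we get $p_k(f(x))\le p_k(x)/t_k$ for $x\in\Ci$. Thus $p\in\cP$.

If $y\in\Ci$, the claims follow by continuity. If $y\notin\Ci$, no subsequence of $z_k$ is bounded below by a positive multiple of $u$, so $M(u/z_k)\to\infty$. By \eqref{e-lip}, we then have $0\le p_k(y)\le 1/M(u/z_k)+\|y-z_k\|_u\to0$.
\end{proof}

\subsection{A key lemma}

We now apply the usual device of discounting. What matters is that a single discounted solution is controlled by all the elements of $\cY$ and $\cP$ at once.

\begin{lemma}
\label{l-discount}
For $0<t<1$ there is $x_t\in\Ci$ such that $x_t=tf(x_t)+(1-t)u$. It has the following properties.
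\begin{enumerate}
\item[(a)] $M(x_t/u)\ge1$.
\item[(b)] $p(x_t)\le p(u)$ for every $p\in\cP$.
\item[(c)] $y\le x_t$ for every $y\in\cY$ with $y\le u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $r=1$, we may choose $w\in\Ci$ with $f(w)\le w/\sqrt t$. Scale it so that $(1-t)u\le(1-\sqrt t)w$. Then $x\mapsto tf(x)+(1-t)u$ preserves the order interval $[(1-t)u,w]$, and Darbo's theorem gives $x_t$.

(a) Let $\theta=M(x_t/u)$. Then $tf(x_t)\le(1-(1-t)/\theta)x_t$. Since $r=1$, this forces $t\le 1-(1-t)/\theta$, that is, $\theta\ge1$.

(b) We have $p(x_t)\le tp(x_t)+(1-t)p(u)$.

(c) Let $m>0$ be the largest number with $my\le x_t$. Then $f(x_t)\ge my$, so $x_t\ge(tm+1-t)y$. Hence $m\ge tm+1-t$, that is, $m\ge1$.
\end{proof}

Choose $t_k\in(0,1)$ with $t_k\to1$, and put
\begin{equation}
\label{e-zk}
\theta_k=M(x_{t_k}/u),\qquad z_k=x_{t_k}/\theta_k .
\end{equation}
By (a), Lemma~\ref{l-limit} applies with $\delta_k=(1-t_k)/\theta_k$.

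\begin{cor}
\label{c-nonempty}
The sets $\cY$ and $\cP$ are nonempty.
\end{cor}

\section{Existence of eigenvectors}
\label{s-exist}

\subsection{Eigenvectors and separation}

\begin{proof}[Proof of Theorem~\ref{t-pair}]
(i) Necessity was noted in \S\ref{s-banach}. Suppose that $\cY$ and $\cP$ separate each other. Apply Lemma~\ref{l-limit} to the sequence \eqref{e-zk}, obtaining $y$ and $p$.

Choose $p'\in\cP$ with $p'(y)>0$. By Lemma~\ref{l-discount}(b), $\theta_kp'(z_k)\le p'(u)$. Since $p'(z_k)\to p'(y)$, the sequence $\theta_k$ has an upper bound $\Theta$.

Next choose $y'\in\cY$ with $p(y')>0$, scaled so that $y'\le u$. By Lemma~\ref{l-discount}(c), $y'\le\Theta z_k$, so $p_k(y')\le\Theta/M(u/z_k)$. As $p(y')>0$, the sequence $M(u/z_k)$ does not tend to $\infty$. By Lemma~\ref{l-limit}, $y$ is an eigenvector in $\Ci$.

(ii) Suppose that $p(y)>0$ for all $y\in\cY$ and $p\in\cP$. Then $E(f)\ne\emptyset$, by (i) and Corollary~\ref{c-nonempty}. If $E(f)$ were unbounded, there would be eigenvectors $z_k$ with $M(z_k/u)=1$ and $M(u/z_k)\to\infty$. Lemma~\ref{l-limit}, with $t_k=1$ and $\delta_k=0$, would then give a pair with $p(y)=0$.

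Conversely, suppose that $E(f)\neq\emptyset$ and that $p(y)=0$ for some pair. Take $u$ to be an eigenvector, and normalise so that $p(u)=1$ and $M(y/u)=1$. For $s>0$, the set
\[ \set{x}{u\le x\le(1+s)u,\ \ x\ge sy,\ \ p(x)\le1} \]
contains $u+sy$, and is closed, bounded, convex and invariant under $f$. By Darbo's theorem it contains a fixed point $x$. We have $M(x/u)\ge s$ and $M(u/x)\ge p(u)/p(x)\ge1$, so $\dhil(x,u)\ge\log s$. Hence $E(f)$ is unbounded.
\end{proof}

\subsection{The associated graph}

\begin{proof}[Proof of Theorem~\ref{t-graph}]
Let $p\in\cP$. By the Hahn-Banach theorem, $p$ is the pointwise maximum of the linear functionals $\phi\le p$. These are positive, because $p$ is monotone, so they are Radon measures on $X$. Let $K$ be the closure of the union of their supports. Then $K\neq\emptyset$ and, for $v\in C$, we have $p(v)=0$ exactly when $v$ vanishes on $K$.

Suppose that there is an edge from $s\in K$ to $s'\notin K$. Choose $v\in C$ vanishing on $K$, with $v(s')>0$. For all $t>0$ and all $\phi\le p$,
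\[ \phi(f(1+tv))\le p(1+tv)\le p(1). \]
However, $f(1+tv)$ increases to $\infty$ on an open neighbourhood of $s$, and some $\phi\le p$ gives that neighbourhood positive mass. This contradicts the monotone convergence theorem. Hence no edge leaves $K$, and $K=X$. Thus every $p\in\cP$ is positive on $C\setminus\{0\}$, and Theorem~\ref{t-pair}(ii) applies.
\end{proof}

\subsection{Analytic functions}
\label{s-analytic}

Analyticity is used only in the next lemma. The idea of continuing an identity from a thin invariant set to its affine hull comes from Lins \cite{LinsA}, who uses it to describe fixed point sets in polyhedral normed spaces.

\begin{lemma}
\label{l-continue}
Let $f$ be analytic. Let $D\subseteq\Ci$ be a nonempty convex set with $f(D)\subseteq D$, and let $A$ be its closed affine hull. Then $f(A\cap\Ci)\subseteq A$.
\end{lemma}
\begin{proof}
Let $\psi$ be a continuous affine functional vanishing on $A$, and let $L$ be the affine hull of finitely many points of $D$. The function $\psi\circ f$ vanishes on the convex hull of those points, which has nonempty interior in $L$. As $L\cap\Ci$ is connected, $\psi\circ f$ vanishes on all of it. The union of the sets $L\cap\Ci$ is dense in $A\cap\Ci$, so $\psi\circ f$ vanishes on $A\cap\Ci$. The Hahn-Banach theorem completes the proof.
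\end{proof}

An invariant affine subspace gives rise to boundary objects of both kinds.

\begin{lemma}
\label{l-affine}
Suppose that $f(u)=u$. Let $A$ be a closed affine subspace such that $f(A\cap\Ci)\subseteq A$ and $u+\R v\subseteq A$ for some $v\in C\setminus\{0\}$. Suppose that a positive linear functional $\phi$ equals $1$ on $A$. Then
\begin{enumerate}
\item[(a)] there is $p'\in\cP$ with $p'\ge\phi$ and $p'(v)=0$;
\item[(b)] $A$ contains an element of $\partial\cY$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Define
\[ p'(x)=\inf\set{s>0}{x\le sw\text{ for some }w\in A\cap\Ci}. \]
This is finite and monotone, and it is sublinear because $A\cap\Ci$ is convex. Clearly $p'\ge\phi$, so $p'$ is positive on $\Ci$. The invariance of $A\cap\Ci$ gives $p'\circ f\le p'$. Since $v\le s(u+v/s)$ for all $s>0$, we have $p'(v)=0$.

(b) For $x\in\Ci$, let $\tau(x)=1/M(v/x)$ be the largest number such that $\tau(x)v\le x$. The function $\tau$ is continuous, homogeneous and monotone, and $x-\tau(x)v$ lies in the boundary $\partial C$. For $0<\epsilon<1$, consider
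\[ z\mapsto(1-\epsilon)\big(f(z)-\tau(f(z))v\big)+\epsilon u . \]
This maps $\set{z\in A}{\epsilon u\le z\le u}$ into itself. It differs from $(1-\epsilon)f$ by a map whose range lies in a bounded segment. By Darbo's theorem it has a fixed point $z_\epsilon$.

We have $z_\epsilon\le f(z_\epsilon)+\epsilon u$, and $z_\epsilon$ is within $\epsilon$ of $\partial C$ in the norm $\|\cdot\|_u$. By Lemma~\ref{l-compact}(a), $z_\epsilon$ converges along some sequence $\epsilon\to0$. Its limit $y'$ lies in $A\cap\partial C$, and is nonzero because $\phi(y')=1$. By Lemma~\ref{l-compact}(b), $y'\in\cY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-boundary}]
Every element of $\cP$ is positive on $\cY\setminus\partial\cY$, and every element of $\cP\setminus\partial\cP$ is positive on $\cY$. By Corollary~\ref{c-nonempty}, if $\partial\cY$ and $\partial\cP$ separate each other, then so do $\cY$ and $\cP$. Theorem~\ref{t-pair} then gives an eigenvector.

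Conversely, let $f$ be analytic and let $u$ be an eigenvector. Take $y\in\partial\cY$, scaled so that $M(y/u)=1$. Then $v=u-y$ is a nonzero point of $\partial C$. Hence there is a positive linear functional $\phi$ with $\phi(v)=0$ and $\phi(u)=\phi(y)=1$. The set
\begin{equation}
\label{e-D1}
D=\set{x\in\Ci}{y\le x\le u}
\end{equation}
is convex and invariant. It contains $u$ and $u-v/2$, and $\phi=1$ on it. By Lemmas~\ref{l-continue} and~\ref{l-affine}(a), there is $p'\in\cP$ with $p'(u-y)=0$ and $p'(y)\ge1$. In particular, $p'\in\partial\cP$.

Now take $p\in\partial\cP$, scaled so that $p(u)=1$, and $v\in C\setminus\{0\}$ with $p(v)=0$. Choose a linear functional $\phi\le p$ with $\phi(u)=1$; it is necessarily positive. The set
\begin{equation}
\label{e-D2}
D=\set{x}{x\ge u,\ p(x)\le1}
\end{equation}
is convex and invariant. It contains $u$ and $u+v$, and $\phi=1$ on it. By Lemmas~\ref{l-continue} and~\ref{l-affine}(b), there is $y'\in\partial\cY$ with $p(y')\ge\phi(y')=1$.
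\end{proof}

\subsection{Faces}
\label{s-faces}

Let $\dim V<\infty$, so that faces are closed. The extrema defining $r(F)$ and $\rho(F)$ are then attained whenever they lie in $\Rp$. For $r(F)$, take a limit of unit vectors $y_k\in F\cap\cY_{\mu_k}$. If $x\in\Ci$ dominates the limit, then $(1+\eta_k)x\ge y_k$ for some $\eta_k\to0$, so $(1+\eta_k)f(x)\ge\mu_ky_k$. For $\rho(F)$, take a pointwise cluster point of functionals normalised at $u$.

By Lemma~\ref{l-rates}, $r(F)\le1$ for every $F$. If $f$ has an eigenvector in $\Ci$, the same lemma gives $\rho(F)\ge1$.

\begin{proof}[Proof of Theorem~\ref{t-face}{\rm (i)} and {\rm (ii)}]
If $y\in\cY$, $p\in\cP_\mu$ and $p(y)=0$, then the zeros of $p$ in $C$ form a nontrivial face $F$ with
\begin{equation}
\label{e-ker}
r(F)=1,\qquad\rho(F)\le\mu .
\end{equation}

(i) If $r(F)<\rho(F)$ for all nontrivial faces, then \eqref{e-ker} shows that $p(y)>0$ for all $y\in\cY$ and $p\in\cP$. Conversely, if $E(f)\ne\emptyset$ and $r(F)\ge\rho(F)$, then both numbers equal $1$, and attainment gives a pair with $p(y)=0$. In both directions we conclude by Theorem~\ref{t-pair}(ii).

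(ii) If $p\in\cP_\mu$ with $\mu<1$, then $p$ vanishes on the nonempty set $\cY$, by Lemma~\ref{l-rates}, and \eqref{e-ker} contradicts the hypothesis. Hence $r(F)\le1\le\rho(F)$ for every $F$. It follows that a nontrivial face is tight exactly when it meets $\cY$ and some element of $\cP$ vanishes on it.

Suppose that all of $\cP$ vanishes at some $y\in\cY$. The common zeros of $\cP$ in $C$ then form a tight face $F$. Some $p\in\cP$ vanishes on a complement $F'$ of $F$. But then $p$ vanishes on $F+F'$, which meets $\Ci$, and this is impossible.

Suppose instead that some $p\in\cP$ vanishes on all of $\cY$. Its zeros in $C$ form a tight face $F\supseteq\cY$. A tight complement of $F$ meets $\cY$, contrary to $F\cap F'=\{0\}$. Thus $\cY$ and $\cP$ separate each other, and Theorem~\ref{t-pair}(i) applies.
\end{proof}

For part (iii) we recall the following facts; see \cite[Chapters III and IV]{FK} and \cite{GS}. A symmetric cone $C$ is the cone of squares of a Euclidean Jordan algebra. The unit $e$ may be taken to be any given point of $\Ci$, since the automorphisms of $C$ act transitively on $\Ci$. For an idempotent $c$, the Peirce projection $\Pi_c$ onto $V_c=\set{x}{c\circ x=x}$ maps $C$ into $C$, sends $e$ to $c$ and annihilates $V_{e-c}$. The faces of $C$ are the sets $F_c=C\cap V_c$. The face $F_c$ spans $V_c$ and is the smallest face containing $c$.

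In particular, $F_{e-c}$ is a complement of $F_c$. Applying $\Pi_c$ also shows that
\begin{equation}
\label{e-peirce}
y\in F_c\text{ and }y\le e\implies y\le c .
\end{equation}

\begin{proposition}
\label{p-sym}
Let $C$ be symmetric, let $f$ be analytic and suppose that $f(e)=e$. For every idempotent $c\ne0,e$, we have $r(F_c)=1$ if, and only if, $\rho(F_{e-c})=1$.
\end{proposition}
\begin{proof}
Take $u=e$. If $r(F_c)=1$, choose $y\in F_c\cap\cY$ with $M(y/e)=1$. The argument following \eqref{e-D1} gives $p'\in\cP$ with $p'(e-y)=0$. By \eqref{e-peirce}, $e-c\le e-y$, so $p'$ vanishes on $F_{e-c}$. Hence $\rho(F_{e-c})=1$.

Conversely, suppose that $p\in\cP$ vanishes on $F_{e-c}$, with $p(e)=1$. Let $D$ and $\phi$ be as in \eqref{e-D2}. The set $D-e$ is a convex subset of $C$. It contains $F_{e-c}$, and it contains $[0,x]$ whenever it contains $x$. The cone which it generates is therefore a face $F_d\supseteq F_{e-c}$. We have $d\ge e-c$ by \eqref{e-peirce}, and $d\ne e$ because $\phi$ vanishes on $F_d$.

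The affine hull of $D$ is $e+V_d$. By Lemma~\ref{l-continue}, for $\epsilon>0$,
\[ f(e-d+\epsilon d)=e-d+v_\epsilon\quad\text{for some }v_\epsilon\in V_d . \]
Applying $\Pi_d$ shows that $v_\epsilon\in C$. So if $x\in\Ci$ and $x\ge e-d$, then $f(x+\epsilon d)\ge e-d$, and by continuity $f(x)\ge e-d$. Thus $e-d\in\cY$. As $0\le e-d\le c$, we conclude that $r(F_c)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-face}{\rm (iii)}]
Take an eigenvector as the unit $e$. Then $r(F)\le1\le\rho(F)$ for all $F$. If $F_c$ is tight, Proposition~\ref{p-sym}, applied to $c$ and to $e-c$, shows that $F_{e-c}$ is tight.
\end{proof}

\subsection{The positive cone}

We return to $\Ci=(\Rp)^n$ and no longer normalise $r$. Let $F_J$ be the face of nonnegative vectors supported in $J$. Its only complement is $F_{J^c}$.

\begin{lemma}
\label{l-ab}
If $J$ is a nonempty proper subset, then $r(F_J)=a(J)$ and $\rho(F_J)=b(J^c)$.
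\end{lemma}
\begin{proof}
Let $y\in F_J\cap\cY_\mu$ and $w\in(\Rp)^n$. Scale $y$ so that $y\le w$, with $y_j=w_j$ for some $j\in J$. Then $f_j(w)\ge\mu w_j$. Hence $r(F_J)\le a(J)$.

For the reverse inequality, assume that $a(J)>0$. Given $z\in(\Rp)^J$, let $z^{(k)}\in(\Rp)^n$ agree with $z$ on $J$ and equal $(\max z)/k$ elsewhere. The function $g_k(z)=(f_j(z^{(k)}))_{j\in J}$ is homogeneous and monotone, and its number $r$ is at least $a(J)$. By Corollary~\ref{c-nonempty}, it has a sub-eigenvector $y_k$ with $\max y_k=1$. Pass to a subsequence converging to $y$, which we regard as an element of $F_J$.

Let $x\in(\Rp)^n$ with $x\ge y$, and let $\eta>0$. For large $k$, the restriction $z$ of $(1+\eta)x$ to $J$ satisfies $z\ge y_k$ and $z^{(k)}\le(1+\eta)x$. So, on $J$, we have $(1+\eta)f(x)\ge g_k(z)\ge a(J)y_k$. Letting $k\to\infty$ and then $\eta\to0$ gives $y\in\cY_{a(J)}$.

Next, let $p\in\cP_\mu$ vanish on $F_J$, let $w\in(\Rp)^n$ and put $m=\min_{j\in J^c}f_j(w)/w_j$. Then $mw\le f(w)+v$ for some $v\in F_J$, so $mp(w)\le\mu p(w)$. Hence $\rho(F_J)\ge b(J^c)$.

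Finally, assume that $b=b(J^c)<\infty$. Consider $f^-(x)=f(x^{-1})^{-1}$, with inverses taken componentwise. For this function the number $a(J^c)$ equals $1/b$. By the first part, there is a nonzero $y\in F_{J^c}$ such that $x^{-1}\ge y$ implies $f(x)^{-1}\ge y/b$. This says that $p(x)=\max_jy_jx_j$ belongs to $\cP_b$. Since $p$ vanishes on $F_J$, we have $\rho(F_J)\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-analytic}]
Write $N=\{1,\dots,n\}$.

(i)$\Rightarrow$(ii). By Lemma~\ref{l-rates}, $b(N)\le r$, and an eigenvector gives equality. For proper subsets, apply Proposition~\ref{p-sym} to $f/r$ and use Lemma~\ref{l-ab}.

(ii)$\Rightarrow$(iii). Taking $J=N$ gives $b(N)=r$. Hence, for every nonempty proper $J$, we have $a(J)\le a(N)=r=b(N)\le b(J^c)$. If $a(J)=b(J^c)$, both equal $r$, and (ii) gives $a(J^c)=r=b(J)$.

(iii)$\Rightarrow$(i). This is Theorem~\ref{t-face}(ii), by Lemma~\ref{l-ab}.
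\end{proof}

We prove Theorem~\ref{t-cut} directly, in logarithmic coordinates, since this also yields the estimate.

\begin{proof}[Proof of Theorem~\ref{t-cut}]
For (i)$\Rightarrow$(ii), take each $w^J$ to be an eigenvector. The implication (ii)$\Rightarrow$(iii) is immediate from \eqref{e-ab}.

If (iii) holds, then for each $J$ there are $w$ and $w'$ such that
\[ \max_{j\in J}f_j(w)/w_j\le\min_{j\in J^c}f_j(w')/w'_j . \]
Scale them so that $w'\le w$, and let $w^J$ agree with $w$ on $J$ and with $w'$ on $J^c$. Then $w'\le w^J\le w$, and monotonicity gives (ii).

It remains to show that (ii), with $\dhil(w^J,u)\le D$ for all $J$, gives an eigenvector within distance $2D$ of $u$. Let $T(x)=\log(f(u\exp x)/u)$, all operations being componentwise, and write $\osc x=\max x-\min x$. The map $T:\R^n\to\R^n$ is monotone and commutes with the addition of constants. It is therefore nonexpansive in the supremum norm. For $\epsilon>0$, the contraction $T/(1+\epsilon)$ has a fixed point $x$, so that
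\[ T(x)-x=\epsilon x . \]

We claim that $\osc x\le2D$. If not, let $J$ be the nonempty proper subset on which $x_j>(\max x+\min x)/2$. Put $w=\log(w^J/u)$, so that $\osc w\le D$. Let $x-w$ take its maximum at $i$ and its minimum at $k$. Then $x_i\ge\max x-D$ and $x_k\le\min x+D$, so $i\in J$ and $k\in J^c$. Moreover,
\[ w+(x_k-w_k)\le x\le w+(x_i-w_i). \]
Applying $T$, and using (ii) for the middle inequality, we obtain
\[ \epsilon x_i=T_i(x)-x_i\le T_i(w)-w_i\le T_k(w)-w_k\le T_k(x)-x_k=\epsilon x_k . \]
This contradicts $x_i>x_k$, and the claim follows.

Hence $z_\epsilon=x-\min x$ lies in $[0,2D]^n$ and satisfies $\osc(T(z_\epsilon)-z_\epsilon)\le2D\epsilon$. If $z$ is a cluster point of $z_\epsilon$ as $\epsilon\to0$, then $T(z)-z$ is constant. So $u\exp z$ is an eigenvector of $f$, at distance $\osc z\le2D$ from $u$.
\end{proof}

\end{document}
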